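\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, tikz, booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{Second longest cycles in hamiltonian graphs of minimum degree 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} We show that for every $n \ge 141$ there is a 3-connected hamiltonian graph on $n$ vertices in which every cycle but one has length less than $n - \sqrt{n/8} + 5/2$. This disproves a conjecture of Gir\~ao, Kittipassorn, and Narayanan from 2019, according to which a second cycle missing a bounded number of vertices always exists. It also disproves Thomassen's conjecture from 1996 that every hamiltonian graph of minimum degree at least~3 has an edge whose deletion and contraction are both hamiltonian. The graphs are assembled from copies of one 15-vertex graph by a variant of Kotzig and Labelle's marriage operation. Both conjectures fail for 3-connected graphs of girth~5 as well. Measured against the number of vertices of even degree, our examples are optimal up to a factor of~2.
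\end{minipage}
\end{center}

\vspace{8mm}

\section{Introduction}

\noindent Whether one hamiltonian cycle forces another is an old question; we refer to~\cite{GMZ20,GJLSZ24} for an overview. By a theorem of Smith~\cite{Tu46} the answer is positive for cubic graphs, and Thomason~\cite{Th78} extended this to graphs in which all degrees are odd. Sheehan~\cite{Sh75} conjectured the same for 4-regular graphs. For $r$-regular graphs it was proven by Thomassen~\cite{Th98} when $r \ge 300$, by Haxell, Seamone, and Verstraete~\cite{HSV07} when $r \ge 23$, and recently by Liu, Liu, and Ning~\cite{LLN26} when $r \ge 17$. Minimum degree~3 suffices in bipartite graphs~\cite{Th96}, but not in general: Entringer and Swart~\cite{ES80} described graphs of minimum degree~3 with exactly one hamiltonian cycle, Seamone~\cite{Se15} found triangle-free examples, and Fleischner~\cite{Fl14} found examples of minimum degree~4. One may still hope that such graphs contain a second cycle which is almost hamiltonian. Gir\~ao, Kittipassorn, and Narayanan~\cite{GKN19} proved that there is always one missing only $O(n^{4/5})$ of the $n$ vertices; for recent work on this problem, see~\cite{WYYZ26}.

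Let $G$ be a hamiltonian graph of minimum degree at least~3 and let $\h$ be a hamiltonian cycle of $G$. The \emph{gap} of $G$, written $\gap(G)$, is the least number of vertices missed by a cycle other than $\h$. It does not depend on the choice of $\h$, and it is positive exactly when $\h$ is the only hamiltonian cycle. We are concerned with two conjectures. The first was proposed in~\cite{Th96} as a way of applying deletion and contraction within the class of hamiltonian graphs, and was verified for small orders in~\cite{GMZ20}. The second is from~\cite{GKN19}.

\bigskip

\noindent \textbf{Conjecture (Thomassen), 1996.} \emph{Every hamiltonian graph $G$ of minimum degree at least $3$ has an edge $e$ such that both $G - e$ and $G/e$ are hamiltonian.}

\bigskip

\noindent \textbf{Conjecture (Gir\~ao, Kittipassorn, and Narayanan), 2019.} \emph{There is a constant $K$ such that every hamiltonian graph of minimum degree at least $3$ has gap at most $K$.}

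\bigskip

\noindent In Section~2 we refute both conjectures, showing that the gap can be of order $\sqrt{n}$. As far as we know, no family with unbounded gap was known before. In Section~3 we compare the gap with the number of vertices of even degree. We do not determine the largest possible gap as a function of $n$.

Our gluing resembles that in Van Cleemput and Zamfirescu's solution~\cite{VZ20} of a problem of Kotzig on perfect 1-factorisations. They start from a small graph with the required behaviour, glue vertex-deleted copies of it by the marriage operation of Kotzig and Labelle~\cite{KL79}, and control the hamiltonian cycles of the result through the edge-cuts created by the gluing. Two of our ingredients are classical. Fragments which force an edge into every hamiltonian cycle go back to Tutte~\cite{Tu46}, and vertex-deleted hypohamiltonian graphs were used as building blocks by Thomassen~\cite{Th74}. What we add is a fragment which forces an edge and is also traversed by just one relevant path, spanning or not. We arrange its copies so that a deviation in one of them spreads around the whole graph and loses a vertex at each step.

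Graphs are finite and simple unless stated otherwise. A \emph{$vw$-path} is a path with ends $v$ and $w$. A \emph{chord} of a hamiltonian cycle is an edge not on it. No proof relies on a computer.

\section{A counterexample to a conjecture of Gir\~ao, Kittipassorn, and Narayanan}

Let $S$ be the graph with vertices $a_i, b_i, x_i$ and edges
$$a_ix_i, \quad x_ib_i, \quad b_ia_{i+1}, \quad b_ia_{i+2} \qquad (i \in \mathbb{Z}_5),$$
see Figure~\ref{fig:seed}. Adding a vertex adjacent to $x_0, \ldots, x_4$ gives the 16-vertex hypohamiltonian graph of Lindgren~\cite{Li67} and Sousselier. Part~(i) of the following lemma says that this graph is non-hamiltonian, and we include the short proof. Part~(ii) is the reason for choosing $S$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.88cm]
\draw[line width=1.6pt] (0,0) -- (14,0);
\foreach \p/\q in {0/11,1/5,2/10,4/14,7/14,8/12}
  \draw (\p,0) to[bend left=45] (\q,0);
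\foreach \p/\lab in {0/x_0,1/b_0,2/a_1,4/b_1,5/a_2,7/b_2,8/a_4,10/b_4,11/a_0,12/b_3,14/a_3}
  \node[circle,draw,fill=white,inner sep=2pt,label=below:{$\lab$}] at (\p,0) {};
\foreach \p/\lab in {3/x_1,6/x_2,9/x_4,13/x_3}
  \node[circle,draw,fill=black,inner sep=2pt,label=below:{$\lab$}] at (\p,0) {};
\end{tikzpicture}
\end{center}
\caption{The graph $S$, drawn along the path of Lemma~\ref{lem:seed}(ii). The black vertices will be replaced by long paths.}\label{fig:seed}
\end{figure}

\begin{lemma}\label{lem:seed}
{\rm (i)} No hamiltonian path of $S$ has both ends in $\{x_0, \ldots, x_4\}$.

\noindent {\rm (ii)} The only $x_0a_3$-path of $S$ containing $x_1, x_2, x_3, x_4$ is the hamiltonian path
$$x_0\, b_0\, a_1\, x_1\, b_1\, a_2\, x_2\, b_2\, a_4\, x_4\, b_4\, a_0\, b_3\, x_3\, a_3.$$
\end{lemma}

\begin{proof}
Deleting $x_0, \ldots, x_4$ from $S$ leaves the 10-cycle
$$Z = a_0\, b_4\, a_1\, b_0\, a_2\, b_1\, a_3\, b_2\, a_4\, b_3\, a_0.$$
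Given a path $P$ in $S$ and $v \in V(Z)$, let $z(v)$ be the number of edges of $E(P) \cap E(Z)$ incident with $v$. Every edge of $Z$ joins some $a_i$ to some $b_j$, so
\begin{equation}\label{eq:balance}
\sum_{i} z(a_i) = \sum_{i} z(b_i).
\end{equation}
We will repeatedly use that a forest has at most one perfect matching.

(i) Suppose $P$ is such a path. Shifting all indices is an automorphism of $S$, and so is the map $a_i \mapsto b_{-i}$, $b_i \mapsto a_{-i}$, $x_i \mapsto x_{-i}$. We may therefore assume that $P$ starts with the edge $x_0b_0$ and ends in $x_j$, where $j \ne 0$. Of the ten edges outside $Z$, the path $P$ avoids exactly two, namely $x_0a_0$ and one edge at $x_j$. The ends of these two edges in $Z$ have $z = 2$, and the other vertices of $Z$ have $z = 1$. By~\eqref{eq:balance}, the second avoided edge is $x_jb_j$. Hence the edges of $Z$ avoided by $P$ form the perfect matching of $Z - a_0 - b_j$. This determines $P$:
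\begin{center}
\begin{tabular}{cll}
\toprule
$j$ & edges of $Z$ avoided by $P$ & $P$ \\
\midrule
1 & $b_4a_1,\ b_0a_2,\ a_3b_2,\ a_4b_3$ & $x_0\, b_0\, a_1\, x_1$ \\
2 & $b_4a_1,\ b_0a_2,\ b_1a_3,\ a_4b_3$ & $x_0\, b_0\, a_1\, x_1\, b_1\, a_2\, x_2$ \\
3 & $b_4a_1,\ b_0a_2,\ b_1a_3,\ b_2a_4$ & $x_0\, b_0\, a_1\, x_1\, b_1\, a_2\, x_2\, b_2\, a_3\, x_3$ \\
4 & $a_1b_0,\ a_2b_1,\ a_3b_2,\ a_4b_3$ & $x_0\, b_0\, a_2\, x_2\, b_2\, a_4\, x_4$ \\
\bottomrule
\end{tabular}
\end{center}
In each case $P$ misses $a_0$, a contradiction.

(ii) Let $P$ be an $x_0a_3$-path containing $x_1, \ldots, x_4$. It contains both edges at each of these four vertices. Thus $z(a_3) = 0$, while $z = 1$ at $a_1, a_2, a_4$ and at $b_1, b_2, b_3, b_4$. One of $a_0, b_0$ follows $x_0$ on $P$ and has $z = 1$, and the other has $z \in \{0, 2\}$. By~\eqref{eq:balance} we have $z(a_0) = z(b_0) + 1$, which leaves two cases.

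If $z(a_0) = 1$ and $z(b_0) = 0$, then $E(P) \cap E(Z)$ is the perfect matching $\{a_2b_1, b_2a_4, b_3a_0, b_4a_1\}$ of $Z - b_0 - a_3$. So $P = x_0\, a_0\, b_3\, x_3\, a_3$, which misses $x_1$, a contradiction.

If $z(a_0) = 2$ and $z(b_0) = 1$, then $P$ contains $a_0b_3$ and $a_0b_4$. Its remaining edges in $Z$ form the perfect matching $\{a_1b_0, a_2b_1, b_2a_4\}$ of $Z - \{a_0, b_3, b_4, a_3\}$. This gives the path in the statement.
\end{proof}

\subsection{Marriage}

In a marriage one deletes a vertex from each of two graphs, the two vertices having equal degree, and joins the dangling edges in pairs. A cycle which crosses the resulting edge-cut exactly twice leaves a single path on either side; this is what carries hamiltonian cycles across the cut in~\cite{KL79,VZ20}. We first enlarge $S$, so that skipping any of $x_1, \ldots, x_4$ becomes expensive.

An \emph{$\ell$-fragment} is obtained from $S$ by replacing, for each $j \in \{1,2,3,4\}$, the vertex $x_j$ by a path $X_j$ on at least $\ell$ vertices, with one end joined to $a_j$ and the other to $b_j$. We call $X_1, \ldots, X_4$ the \emph{threads} of the fragment. The other eleven vertices keep their names. The path of Lemma~\ref{lem:seed}(ii) extends to a hamiltonian $x_0a_3$-path of the fragment, its \emph{standard path}.

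\begin{lemma}\label{lem:fragment}
Let $F$ be an $\ell$-fragment.

\noindent {\rm (i)} No hamiltonian path of $F$ joins $x_0$ to a vertex of a thread.

\noindent {\rm (ii)} The standard path is the only $x_0a_3$-path of $F$ meeting all four threads.
\end{lemma}

\begin{proof}
The vertices of the threads have degree~2 in $F$. Suppose a hamiltonian path $P$ joins $x_0$ to $v \in V(X_j)$. Every thread vertex other than $v$ has both of its edges in $P$. So each thread is a subpath of $P$, and contracting the threads gives a hamiltonian $x_0x_j$-path of $S$, contrary to Lemma~\ref{lem:seed}(i). Likewise, an $x_0a_3$-path contains every thread it meets as a subpath, so (ii) follows from Lemma~\ref{lem:seed}(ii).
\end{proof}

Let $k, \ell, t$ be positive integers with $t < k$. For each $i \in \mathbb{Z}_k$ take two $\ell$-fragments $F_i$ and $F'_i$ and a vertex $h_i$, called a \emph{hub}, all pairwise disjoint. Together, $F_i$, $F'_i$, and $h_i$ form \emph{block} $i$. For every $i$, add the following edges.
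\begin{itemize}
\item Two \emph{stems}, joining $h_i$ to the copies of $a_3$ in $F_i$ and in $F'_i$.
\item One \emph{link}, joining the copy of $x_0$ in $F'_i$ to the copy of $x_0$ in $F_{i+1}$.
\item One \emph{spoke} for each thread vertex of $F_i$ and $F'_i$, joining it to one of the hubs $h_{i+1}, \ldots, h_{i+t}$. We require that each of $F_i$ and $F'_i$ sends at least one spoke to $h_{i+1}$.
\end{itemize}
Any graph obtained in this way is a \emph{$(k,\ell,t)$-ring}. Without the stems, it arises by marrying, at each of $2k$ vertices of a multigraph, a fragment completed by a vertex adjacent to $x_0$ and to all thread vertices. The edge-cut around a fragment of the ring consists of one stem, one link, and spokes.

In a ring, the copies of $a_3$ have degree~4, the hubs have degree at least~4, and all other vertices have degree~3. The standard paths, stems, and links form a hamiltonian cycle $\h$, which visits
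$$F_0,\ h_0,\ F'_0,\ F_1,\ h_1,\ F'_1,\ \ldots,\ F_{k-1},\ h_{k-1},\ F'_{k-1}$$
in this order. A ring has $23k$ vertices outside its $8k$ threads. Since threads may be lengthened at will, there are $(k,\ell,t)$-rings of every order $n \ge k(8\ell + 23)$.

\begin{lemma}\label{lem:ring}
Every $(k,\ell,t)$-ring has gap at least $\min\{\ell, k/t\}$.
\end{lemma}

\begin{proof}
Let $\cc \ne \h$ be a cycle. If $\cc$ is disjoint from some thread, it misses at least $\ell$ vertices. So we assume that $\cc$ meets every thread of every fragment. In particular, $\cc$ contains a positive even number of edges from the edge-cut around each fragment. Call a fragment \emph{loose} if its stem is not in $\cc$.

\smallskip

\noindent \textbf{Claim.} \emph{The cycle $\cc$ contains the link and exactly one spoke of each loose fragment, and no spoke of any other fragment.}

\smallskip

\noindent \emph{Proof of the Claim.} Let $s$ be the number of spokes in $\cc$ and $u$ the number of loose fragments. The hub $h_i$ has two stems and is incident with at most two edges of $\cc$. Therefore
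\begin{equation}\label{eq:hub}
\#\{\text{spokes of $\cc$ at } h_i\} \ \le\ \#\{\text{loose fragments in block } i\},
\end{equation}
and summing over $i$ gives $s \le u$. On the other hand, at least two edges of $\cc$ leave each loose fragment, and at most one of them is a link. So $\cc$ contains a spoke of every loose fragment. As each spoke is incident with exactly one fragment and $s \le u$, it contains exactly one spoke of every loose fragment and no further spokes. By parity, it also contains the link of every loose fragment. This proves the Claim.

\smallskip

Suppose that no fragment is loose. Then $\cc$ has no spokes, so it contains all stems and links, and it meets each fragment in an $x_0a_3$-path. By Lemma~\ref{lem:fragment}(ii) these are the standard paths, whence $\cc = \h$, a contradiction.

Thus the set $I \subseteq \mathbb{Z}_k$ of blocks containing a loose fragment is non-empty. Let $i \in I$. By the Claim, $\cc$ contains a spoke from block $i$ to one of $h_{i+1}, \ldots, h_{i+t}$. By~\eqref{eq:hub}, one of $i+1, \ldots, i+t$ lies in $I$. Cyclically consecutive elements of $I$ are therefore at most $t$ steps apart, and $|I| \ge k/t$.

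Finally, the Claim shows that $\cc$ meets each loose fragment in a single path, which joins $x_0$ to a vertex of a thread. By Lemma~\ref{lem:fragment}(i) this path misses a vertex of the fragment. Hence $\cc$ misses at least $|I| \ge k/t$ vertices.
\end{proof}

\begin{lemma}\label{lem:connected}
Every $(k,\ell,t)$-ring with $k \ge 3$ is $3$-connected.
\end{lemma}

\begin{proof}
Two chords of $\h$ \emph{cross} if they have four distinct ends which alternate along $\h$. Let $\sim$ be the equivalence relation on the chords generated by crossing. We first show that it has only one class.

A spoke crosses every chord inside its fragment whose ends enclose its thread on the standard path. In Figure~\ref{fig:seed} we see that each of the six chords inside a fragment encloses a thread, that $x_0a_0$ encloses $X_1, X_2, X_4$, and that $b_1a_3$ encloses $X_2, X_4, X_3$. So all chords with an end in a given fragment are equivalent. Since $k \ge 3$, a spoke from $F_i$ or $F'_i$ to $h_{i+1}$ crosses any spoke from $F_{i+1}$ to $h_{i+2}$. Every chord has an end in a fragment, so all chords are equivalent.

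Being hamiltonian, the ring has no cut-vertex. Suppose that $\{v, w\}$ separates it. Then $\h - v - w$ consists of two non-empty paths $A$ and $B$ with no edge between them. A chord with an end in $A$ has both ends in $V(A) \cup \{v,w\}$, so any chord crossing it also has an end in $A$. Hence the chords with an end in $A$ form a union of classes of $\sim$, which contains no chord with an end in $B$. But every vertex is incident with a chord, so $\sim$ has at least two classes, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k \ge 2$ and $n \ge 8k^2 + 23k$ there is a hamiltonian graph of order $n$ and minimum degree $3$ in which every cycle but one has length at most $n - k$. For $k \ge 3$ it can be chosen $3$-connected. In particular, for every $n \ge 141$ there is a $3$-connected hamiltonian graph $G$ of order $n$ with
$$\gap(G) > \sqrt{n/8} - 5/2.$$
\end{theorem}

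\begin{proof}
Take a $(k,k,1)$-ring of order $n$ and apply Lemmas~\ref{lem:ring} and~\ref{lem:connected}. For the last statement, let $k$ be the largest integer with $8k^2 + 23k \le n$. Then $k \ge 3$ and
$$n < 8(k+1)^2 + 23(k+1) < 8(k + 5/2)^2. \qedhere$$
\end{proof}

This disproves the conjecture of Gir\~ao, Kittipassorn, and Narayanan. It also shows that the error term in their theorem cannot be reduced to $o(\sqrt{n})$.

\subsection{Deletion and contraction}

Already a gap of~2 is incompatible with Thomassen's conjecture.

\begin{theorem}\label{thm:contraction}
For every $n \ge 78$ there is a hamiltonian graph $G$ of order $n$ and minimum degree $3$ such that, for every edge $e$, at least one of $G - e$ and $G/e$ is non-hamiltonian. For $n \ge 117$ it can be chosen $3$-connected.
\end{theorem}

\begin{proof}
Let $G$ be a $(2,2,1)$-ring of order $n$ or, if $n \ge 117$, a $(3,2,1)$-ring of order $n$. The latter is 3-connected by Lemma~\ref{lem:connected}. By Lemma~\ref{lem:ring}, $\h$ is the only cycle of length at least $n - 1$. So $G - e$ is non-hamiltonian for every $e \in E(\h)$.

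Now let $e = vw$ be a chord, and suppose that $G/e$ has a hamiltonian cycle. Its two edges at the contracted vertex come from two edges of $G$, each incident with $v$ or $w$. If one is incident with $v$ and the other with $w$, then adding $e$ gives a hamiltonian cycle of $G$ different from $\h$. Otherwise we obtain a cycle of length $n-1$ in $G$. Both are impossible.
\end{proof}

\subsection{A variation yielding girth 5}

When $t = 1$, two consecutive vertices of a thread form a triangle with a hub. Spreading the spokes over three hubs removes all triangles and 4-cycles, and affects the bound only by a constant factor.

\begin{theorem}\label{thm:girth}
For all $m \ge 2$ and $n \ge 24m^2 + 69m$ there is a $3$-connected hamiltonian graph of order $n$, girth $5$, and gap at least $m$. It has no edge whose deletion and contraction are both hamiltonian.
\end{theorem}

\begin{proof}
Take a $(3m,m,3)$-ring of order $n$ in which the vertices of each thread in block $i$ are joined, in their order along the thread, to
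$$h_{i+1},\ h_{i+2},\ h_{i+3},\ h_{i+1},\ h_{i+2},\ h_{i+3},\ \ldots$$
By Lemmas~\ref{lem:ring} and~\ref{lem:connected} it is 3-connected and has gap at least $m$. The last assertion follows as in the proof of Theorem~\ref{thm:contraction}. It remains to determine the girth.

Once the hubs are deleted, the links are bridges. So a cycle avoiding the hubs lies in a fragment. A fragment is a subdivision of the simple bipartite graph obtained from the 10-cycle $Z$ by adding the five edges $a_ib_i$, and each of these five edges is subdivided. Hence its cycles have length at least~5, and $x_0\, b_0\, a_1\, b_4\, a_0\, x_0$ has length exactly~5.

Consider two neighbours $v, w$ of a hub $h$. Neither is a hub, and neither is adjacent to a second hub. It therefore suffices to show that every $vw$-path avoiding the hubs has length at least~3. If $v$ and $w$ lie in different fragments, such a path contains a link, and neither $v$ nor $w$ is a copy of $x_0$, so this holds. If they lie in the same fragment, then both are thread vertices, because no fragment sends both its stem and a spoke to $h$. Vertices of distinct threads are non-adjacent and have no common neighbour in the fragment. The same is true of two vertices of one thread whose distance along it is a positive multiple of~3.
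\end{proof}

\section{Counting vertices of even degree}

Thomason~\cite{Th78} proved that in a graph all of whose degrees are odd, every edge lies in an even number of hamiltonian cycles. A graph with positive gap therefore has a vertex of even degree. The following routine consequence of his theorem, for which we claim no novelty, makes this quantitative.

\begin{proposition}\label{prop:even}
If a hamiltonian graph $G$ of minimum degree at least $3$ has $q$ vertices of even degree, then $\gap(G) \le q$.
\end{proposition}

\begin{proof}
Let $\h$ be a hamiltonian cycle of $G$ and put $H = G - E(\h)$. The graph $H$ has no isolated vertices. Each component of $H$ of odd order contains a vertex of even degree in $H$, and thus in $G$, so there are at most $q$ such components. From each of them choose a leaf of a spanning tree, and let $U$ be the set of chosen vertices.

All components of $H - U$ have even order. Pair up the vertices within each component, join each pair by a path, and take the symmetric difference of these paths. This gives a spanning subgraph $J$ of $H - U$ in which all degrees are odd. In $\h \cup J$ the vertices of $U$ have degree~2 and all others have odd degree. Suppress the vertices of $U$. At least two thirds of the vertices remain, hence at least three.

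The resulting multigraph has a hamiltonian cycle other than the one inherited from $\h$. Indeed, if an edge of $J$ is parallel to an edge of the inherited cycle, we exchange the two; otherwise the multigraph is simple and Thomason's theorem applies. This second cycle yields a cycle of $G$, different from $\h$, which misses only vertices of $U$.
\end{proof}

Rings show that the linear dependence on $q$ is necessary.

\begin{theorem}\label{thm:even}
For every $k \ge 3$ there is a $3$-connected hamiltonian graph with exactly $2k$ vertices of even degree and gap at least $k$.
\end{theorem}

\begin{proof}
Take a $(k,k,1)$-ring in which every block has $8k+1$ thread vertices. Each hub has degree $8k + 3$, so the vertices of even degree are the $2k$ copies of $a_3$. Now apply Lemmas~\ref{lem:ring} and~\ref{lem:connected}.
\end{proof}

Thus, for even $q \ge 6$, the largest gap of a graph with $q$ vertices of even degree lies between $q/2$ and $q$. In terms of the order, Theorem~\ref{thm:main} gives only a lower bound. Moreover, the hubs of a ring with large gap have large degree. This leaves two questions.

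\begin{problem}
Is the gap of every hamiltonian graph of order $n$ and minimum degree at least $3$ at most $n^{1/2 + o(1)}$? Is it bounded by a function of the maximum degree?
\end{problem}

\end{document}
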